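# Expected time as a derivative in probabilistic coherence spaces: a short proof by discounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard proved that the expected number of times a probabilistic PCF program uses a labelled subterm is given by a derivative of its denotation in probabilistic coherence spaces. We give a proof of about one page from the defining equations of the model. It uses no adequacy theorem, no logical relation and no auxiliary machine, and it yields adequacy as a special case. We also give short proofs of the two distance bounds in the same paper, and prove the stronger inequality conjectured there.

## 1. Introduction

### Previous results

The main theorem we consider is Ehrhard's expectation formula [6, Theorem 2.11], restated as Theorem 1 below. Its difficulty lies in showing that a certain denotation is the generating function of the terminating runs. I know of two routes to this identity.

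* **Ehrhard's proof** [6, §2] reduces it to the adequacy theorem of [4, 7], which is proved by a logical relation. The reduction introduces a language with labelled coins, three more machines with their step-indexed versions, and a bijection between one-tape and many-tape runs. It ends by comparing the coefficients of two power series that agree at rational points.
* **Weighted relational semantics.** Laird, Manzonetto, McCusker and Pagani [9] prove adequacy for PCF with weights in a continuous semiring, again by a logical relation, and count steps by instrumenting terms with weights. Adapted to the present language, this gives the identity, with the difficulty now inside the weighted adequacy theorem. Dal Lago, Fiorillo and Pistone [3] recently used that model to obtain generating functions and expected running times for probabilistic recursion schemes.

Non-idempotent intersection types give related descriptions of running time [5] and expected running time [2], in terms of typing derivations.

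Ehrhard also proves a Lipschitz bound for morphisms of the model [6, Theorem 3.5], using local coherence spaces (justified by the Hahn–Banach theorem), a chain rule and an integration. He deduces a bound on a "tamed" observational distance [6, Theorem 4.1] and conjectures a purely syntactic strengthening [6, §4].

### What is new

1. **A direct proof of the expectation formula at full strength** (§3). We arrange that each machine step multiplies the denotation by a number $t<1$. Ground denotations are at most $1$, so the runs unfinished after $k$ steps contribute at most $t^k$. We let $k\to\infty$ and then $t\to1$. This estimate replaces both the logical relation and the machine simulations.
2. **A proof of the Lipschitz bound by one use of convexity** (§4.1).
3. **A proof of Ehrhard's conjectured inequality** (§4.2), which implies his bound on the tamed distance. I know of no earlier proof of the conjecture.

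The only imported result is the construction of the model, stated in §2.2. Section 3 does not depend on Section 4.

Discounting to make a fixed-point equation uniquely solvable is classical in dynamic programming [1]. Clock ticks for PCF appear in Escardó's metric model [8], and instrumenting terms with scalars comes from [9] and [6]. The contribution of §3 is to combine these ideas so that adequacy is no longer needed as an input.

## 2. Definitions and statement

### 2.1 The language and its machine

We use the language and machine of [6], grouping the constructs that push a frame on the stack. Types are $\sigma::=\iota\mid\sigma\Rightarrow\sigma$. Fix a finite set $L$ of labels. Terms, values and frames are

$$
\begin{aligned}
M,N,P&::=x\mid V\mid K[M]\mid \mathsf{fix}(M)\mid \mathsf{coin}(q)\mid M^l,\\
V&::=\underline n\mid \lambda x^\sigma.M,\\
K&::=\square\,N\mid \mathsf{succ}(\square)\mid \mathsf{pred}(\square)\mid \mathsf{if}(\square,N,P)\mid \mathsf{let}(x,\square,N).
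\end{aligned}
$$

Here $n\in\mathbb N$, $q\in\mathbb Q\cap[0,1]$, $l\in L$, and $K[M]$ is $K$ with $M$ in its hole.

Typing is as in PCF. Coins have type $\iota$, and $M^l$ has the type of $M$. In the last four frames the hole has type $\iota$. Both $\mathsf{if}$ and $\mathsf{let}$ may return any type, and $\mathsf{let}$ binds $x:\iota$ in $N$. We write $\mathsf{strip}(M)$ for $M$ with its labels erased.

The result $K\star V$ of passing a value to a frame is

$$
\begin{aligned}
(\square\,N)\star\lambda x.M&=M[N/x], & \mathsf{let}(x,\square,N)\star\underline n&=N[\underline n/x],\\
\mathsf{succ}(\square)\star\underline n&=\underline{n+1}, & \mathsf{pred}(\square)\star\underline n&=\underline{\max(n-1,0)},\\
\mathsf{if}(\square,N,P)\star\underline 0&=N, & \mathsf{if}(\square,N,P)\star\underline{n+1}&=P.
\end{aligned}
$$

A *state* $(M,\pi)$ consists of a *head* $M$ and a *stack* $\pi=K_1\cdots K_m$ such that $K_m[\cdots K_1[M]\cdots]$ is closed of type $\iota$. The transitions are

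$$
\begin{array}{lrcl}
\text{push}&(K[M],\pi)&\to&(M,K\cdot\pi)\\
\text{pop}&(V,K\cdot\pi)&\to&(K\star V,\pi)\\
\text{fix}&(\mathsf{fix}(M),\pi)&\to&(M,(\square\,\mathsf{fix}(M))\cdot\pi)\\
\text{coin}&(\mathsf{coin}(q),\pi)&\to&(\underline 0,\pi)\ \text{ or }\ (\underline 1,\pi)\\
\text{label }l&(M^l,\pi)&\to&(M,\pi).
\end{array}
$$

The two coin transitions have probabilities $q$ and $1-q$, and all others have probability $1$. By typing, the only states with no transition are the *final* states $(\underline n,\varepsilon)$, where $\varepsilon$ is the empty stack.

A *run* $\rho$ is a finite sequence of consecutive transitions. Let $|\rho|$ be its length, $w(\rho)$ the product of its probabilities, and $n_l(\rho)$ its number of label-$l$ steps. As in any Markov chain, a set of runs from one state, none a prefix of another, has total weight at most $1$.

A run is *successful* if it ends in $(\underline0,\varepsilon)$. Let $S(s)$ be the set of successful runs from $s$. We identify a closed term $M:\iota$ with the state $(M,\varepsilon)$ and put

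$$
\Pr(s)=\sum_{\rho\in S(s)}w(\rho),\qquad
\mathbb E(n_l\mid M{\downarrow}\underline0)=\frac1{\Pr(M)}\sum_{\rho\in S(M)}w(\rho)\,n_l(\rho).
$$

These are the quantities of [6]. There a successful run is named by its tape of coin outcomes, and its probability is computed by running $\mathsf{strip}(M)$ on that tape. Erasing labels deletes the label steps and commutes with the other four rules, and only finitely many label steps can be consecutive. So $M$ and $\mathsf{strip}(M)$ succeed on the same tapes, with the same weights.

### 2.2 The model

For a countable set $I$ and $A\subseteq\mathbb R_{\ge0}^I$, let

$$A^\perp=\Big\{u'\in\mathbb R_{\ge0}^I:\ \sum_i u_iu'_i\le1\text{ for all }u\in A\Big\}.$$

A *probabilistic coherence space* $X$ is a countable set $I$ with a set $\mathsf PX\subseteq\mathbb R_{\ge0}^I$ such that $(\mathsf PX)^{\perp\perp}=\mathsf PX$ and $0<\sup_{u\in\mathsf PX}u_i<\infty$ for each $i$. In particular, $\mathsf PX$ is closed under countable subconvex combinations.

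A *morphism* $f:X\to Y$ is a map $\mathsf PX\to\mathsf PY$ whose coordinates are power series with nonnegative coefficients. Morphisms, identified with their coefficient families, are the elements of the space $X\Rightarrow Y$. Thus $f(u)$ is linear in $f$. The type $\iota$ denotes the space of subprobability distributions on $\mathbb N$, with point masses $e_n$.

We use the following standard facts, none of which mentions the machine.

**The interpretation** [4, 7]. Every unlabelled term $M$ denotes a morphism $\gamma\mapsto[\![M]\!]_\gamma$ of the values $\gamma$ of its free variables. Omitting $\gamma$ where it does not change,

$$
\begin{gathered}
[\![x]\!]=\gamma(x),\qquad [\![\underline n]\!]=e_n,\qquad [\![\mathsf{coin}(q)]\!]=qe_0+(1-q)e_1,\\
[\![\lambda x.M]\!]_\gamma(u)=[\![M]\!]_{\gamma,x\mapsto u},\qquad [\![K[M]]\!]=[\![K]\!]([\![M]\!]),
\end{gathered}
$$

and $[\![\mathsf{fix}(M)]\!]$ is the least fixed point of $[\![M]\!]$. Here $[\![K]\!]$ is the linear map given by

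$$
[\![\square\,N]\!](f)=f([\![N]\!]),\qquad [\![K]\!](u)=\sum_n u_n[\![K\star\underline n]\!]\quad\text{for the other four frames.}
$$

The usual substitution law $[\![M[N/x]]\!]_\gamma=[\![M]\!]_{\gamma,x\mapsto[\![N]\!]_\gamma}$ holds.

It follows that

$$[\![K]\!]([\![V]\!])=[\![K\star V]\!].\tag{1}$$

For an application frame this is the substitution law. For the other frames it is the definition with $u=e_n$.

### 2.3 The theorem

Let $\Omega^\sigma=\mathsf{fix}(\lambda x^\sigma.x)$, which denotes $0$. For $x:\iota$ and $N:\sigma$, define the *guard* $x\triangleright N=\mathsf{if}(x,N,\Omega^\sigma)$. Then

$$[\![x\triangleright N]\!]_\gamma=\gamma(x)_0\,[\![N]\!]_\gamma.\tag{2}$$

Take fresh variables $x_l:\iota$ for $l\in L$. Ehrhard's *spying translation* $\mathsf{sp}$ has $\mathsf{sp}(N^l)=x_l\triangleright\mathsf{sp}(N)$ and commutes with all other constructs. For closed $M:\iota$ and $r\in[0,1]^L$, put

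$$f_M(r)=\Big([\![\mathsf{sp}(M)]\!]_{(x_l\mapsto r_le_0)_{l\in L}}\Big)_0 .$$

Write $\mathbf 1=(1,\dots,1)$. As in [6], derivatives at $\mathbf 1$ are left derivatives and may be infinite.

**Theorem 1** (Ehrhard). *Let $M$ be a closed labelled term of type $\iota$. Then $\Pr(M)=[\![\mathsf{strip}(M)]\!]_0$. Whenever this number is nonzero, so that conditioning is defined, every $l\in L$ satisfies*

$$
\mathbb E(n_l\mid M{\downarrow}\underline0)=\frac{\partial f_M}{\partial r_l}(\mathbf 1)\Big/[\![\mathsf{strip}(M)]\!]_0\ \in[0,\infty].
$$

## 3. Proof of Theorem 1

**Step 1: add a clock.** Take one more fresh variable $y:\iota$. Translate labelled terms into unlabelled ones by

$$
\begin{aligned}
x^\circ&=x, & K[N]^\circ&=y\triangleright\big(y\triangleright K^\circ[N^\circ]\big),\\
\underline n^\circ&=\underline n, & \mathsf{fix}(N)^\circ&=\mathsf{fix}\big(y\triangleright(y\triangleright N^\circ)\big),\\
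(\lambda x.N)^\circ&=\lambda x.N^\circ, & \mathsf{coin}(q)^\circ&=y\triangleright\mathsf{coin}(q),\\
&& (N^l)^\circ&=y\triangleright(x_l\triangleright N^\circ),
\end{aligned}
$$

where $K^\circ$ is $K$ with its terms translated. A double guard pays once for pushing a frame and once for popping it. The translation sends values to values and commutes with substitution, so $(K\star V)^\circ=K^\circ\star V^\circ$. We never execute translated terms; we only take their denotations.

Fix $r\in[0,1]^L$ and $t\in[0,1)$. Write $\widehat N=[\![N^\circ]\!]$ and $\widehat K=[\![K^\circ]\!]$ in the environment $y\mapsto te_0$, $x_l\mapsto r_le_0$. By (1), (2) and the fixed-point equation, we get one identity for each machine rule:

$$
\begin{aligned}
\widehat{K[N]}&=t^2\,\widehat K(\widehat N),\\
\widehat K(\widehat V)&=\widehat{K\star V},\\
\widehat{\mathsf{fix}(N)}&=t^2\,\widehat N\big(\widehat{\mathsf{fix}(N)}\big),\\
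\widehat{\mathsf{coin}(q)}&=t\,\big(qe_0+(1-q)e_1\big),\\
\widehat{N^l}&=t\,r_l\,\widehat N.
\end{aligned}\tag{3}
$$

**Step 2: each transition costs a factor $t$.** For a state, put

$$F(N,K_1\cdots K_m)=t^m\Big(\widehat K_m(\cdots\widehat K_1(\widehat N)\cdots)\Big)_0 .$$

The vector in parentheses is a subprobability distribution, so $0\le F\le1$. On a final state $(\underline n,\varepsilon)$, the value of $F$ is $1$ if $n=0$ and $0$ otherwise. On every other state,

$$F(s)=t\sum_{s\to s'}c(s,s')\,F(s'),\tag{4}$$

where $c(s,s')$ is $r_l$ for a label-$l$ step and is the transition probability otherwise.

To check (4), apply the remaining frames of the stack, which act linearly, to the matching line of (3). A push or fix step lengthens the stack by one, which absorbs one of its two factors $t$. A pop step shortens the stack by one, which releases a factor $t$. Coin and label steps leave the stack unchanged.

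**Step 3: iterate.** Write $r^{n(\rho)}=\prod_l r_l^{n_l(\rho)}$. Start from $(M,\varepsilon)$ and apply (4) $k$ times, stopping at final states. This gives

$$
F(M,\varepsilon)=\sum_{\substack{\rho\in S(M)\\|\rho|<k}}w(\rho)\,r^{n(\rho)}\,t^{|\rho|}
\;+\;t^k\sum_{|\rho|=k}w(\rho)\,r^{n(\rho)}\,F(s_\rho).
$$

The second sum is over all runs of length $k$ from $(M,\varepsilon)$, and $s_\rho$ is the last state of $\rho$. That sum lies in $[0,1]$. Since $t<1$, letting $k\to\infty$ yields

$$
\Big([\![M^\circ]\!]_{y\mapsto te_0,\ (x_l\mapsto r_le_0)_l}\Big)_0=\sum_{\rho\in S(M)}w(\rho)\,r^{n(\rho)}\,t^{|\rho|}.\tag{5}
$$

**Step 4: remove the clock and differentiate.** Both sides of (5) are power series in $t\in[0,1]$ with nonnegative coefficients. For the left side, this holds because $[\![M^\circ]\!]$ is a morphism. By monotone convergence, (5) therefore also holds at $t=1$.

At $t=1$ the $y$-guards act as identities, by (2), and deleting them from $M^\circ$ leaves $\mathsf{sp}(M)$. Hence

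$$f_M(r)=\sum_{\rho\in S(M)}w(\rho)\,r^{n(\rho)}.\tag{6}$$

At $r=\mathbf 1$ the $x_l$-guards act as identities too, so $[\![\mathsf{strip}(M)]\!]_0=f_M(\mathbf 1)=\Pr(M)$.

Finally, take $r_l=\xi<1$ and all other coordinates equal to $1$. By (6),

$$
\frac{f_M(\mathbf 1)-f_M(r)}{1-\xi}=\sum_{\rho\in S(M)}w(\rho)\sum_{0\le j<n_l(\rho)}\xi^{\,j}.
$$

As $\xi\uparrow1$, the right side increases to $\sum_{\rho\in S(M)} w(\rho)\,n_l(\rho)$, whether finite or not. Dividing by $\Pr(M)$ proves the theorem. ∎

**Remark.** The case $L=\varnothing$ is the adequacy theorem in the form used in [6]. At $t=1$, equation (4) alone cannot prove it, because the equation leaves $F$ undetermined on a loop. A logical relation normally selects the right solution. For $t<1$ there is only one bounded solution with the given values on final states, and the power-series form of the denotation carries that solution to $t=1$.

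## 4. The distance bounds

In this section all terms are unlabelled. For a probabilistic coherence space $X$ and a nonnegative vector $u$, put

$$\|u\|=\sup_{u'\in(\mathsf PX)^\perp}\sum_iu_iu'_i .$$

This norm is monotone, positively homogeneous and subadditive. It vanishes only at $0$, and its unit ball is $\mathsf PX$. With $u\wedge v$ the coordinatewise minimum, Ehrhard's distance on $\mathsf PX$ is

$$d_X(u,v)=\|u-u\wedge v\|+\|v-u\wedge v\|.$$

### 4.1 The Lipschitz bound

**Theorem 2** (Ehrhard). *Let $f:\mathsf PX\to[0,1]$ be a power series with nonnegative coefficients. If $\|u\|,\|v\|\le p<1$, then*

$$|f(u)-f(v)|\le\frac{d_X(u,v)}{1-p}.$$

*Proof.* Put $a=u\wedge v$ and $\theta=\|u-a\|/(1-p)$. By symmetry, and since $f(a)\le f(v)$, it suffices to show that $f(u)\le f(a)+\theta$. This is clear if $\theta=0$ or $\theta\ge1$.

Otherwise let $h=(u-a)/\theta$, so that $\|a+h\|\le p+(1-p)=1$. The function $\xi\mapsto f(a+\xi h)$ on $[0,1]$ is a power series with nonnegative coefficients, hence convex. Therefore

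$$f(u)=f(a+\theta h)\le(1-\theta)f(a)+\theta f(a+h)\le f(a)+\theta.\qquad∎$$

### 4.2 The tamed distance and Ehrhard's conjecture

Fix a rational $p\in[0,1)$ and write $N_p=\mathsf{if}(\mathsf{coin}(p),N,\Omega^\sigma)$ for $N:\sigma$. For closed $C:\sigma\Rightarrow\iota$, let $C^{\langle p\rangle}=\lambda z^\sigma.\,C\,z_p$. The tamed and linear distances between closed terms $M,M':\sigma$ are

$$
\begin{aligned}
d^{\langle p\rangle}(M,M')&=\sup_C\big|\Pr(C^{\langle p\rangle}M)-\Pr(C^{\langle p\rangle}M')\big|,\\
d_{\rm lin}(M,M')&=\sup_\pi\big|\Pr(M,\pi)-\Pr(M',\pi)\big|.
\end{aligned}
$$

**Theorem 3.** *For all closed $M,M':\sigma$,*

$$
d^{\langle p\rangle}(M,M')\ \le\ \frac p{1-p}\,d_{\rm lin}(M,M')\ \le\ \frac p{1-p}\,d_{[\![\sigma]\!]}([\![M]\!],[\![M']\!]).
$$

The first inequality is the conjecture of [6, §4], and the second is observed there. Together they give [6, Theorem 4.1]. The proof changes the head occurrence of the tested term separately from its other occurrences, as in Milner's context lemma [10].

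*Proof.* Consider *open states*, which may contain one free variable $z:\sigma$. Run them by the same rules, stopping also when the head is $z$. Put

$$D=\sup_{s\text{ open}}\big|\Pr(s[M_p/z])-\Pr(s[M'_p/z])\big|\ \le\ 1.$$

For closed $N$, the state $(C^{\langle p\rangle}N,\varepsilon)$ reaches $(C\,N_p,\varepsilon)$ in two deterministic steps. Taking $s=(C\,z,\varepsilon)$ therefore gives $d^{\langle p\rangle}(M,M')\le D$.

While the head is not $z$, transitions commute with substituting a closed term $N$ for $z$. Cutting runs at the first time $z$ comes to the head gives

$$\Pr(s[N/z])=\Pr(s)+\sum_\rho w(\rho)\,\Pr\big(N,\pi_\rho[N/z]\big).\tag{7}$$

Here $\Pr(s)$ counts the runs that succeed without meeting $z$, and $\rho$ ranges over the runs from $s$ to a state $(z,\pi_\rho)$. Neither depends on $N$, and $\sum_\rho w(\rho)\le1$.

Since $\Omega^\sigma$ loops, $\Pr(N_p,\pi)=p\Pr(N,\pi)$ for closed $N$ and $\pi$. For an open stack $\pi$, set $\pi_1=\pi[M_p/z]$ and $\pi_2=\pi[M'_p/z]$. Then

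$$
\begin{aligned}
\big|\Pr(M_p,\pi_1)-\Pr(M'_p,\pi_2)\big|
&\le p\,\big|\Pr(M,\pi_1)-\Pr(M,\pi_2)\big|+p\,\big|\Pr(M,\pi_2)-\Pr(M',\pi_2)\big|\\
&\le p\,D+p\,d_{\rm lin}(M,M'),
\end{aligned}
$$

because $(M,\pi)$ is an open state and $\pi_2$ is a closed stack.

Subtracting the instances $N=M_p$ and $N=M'_p$ of (7) now gives $D\le pD+p\,d_{\rm lin}(M,M')$. Since $D$ is finite, the first inequality follows.

For the second, let $\pi=K_1\cdots K_m$ be a closed stack and put

$$\varphi(u)=\big([\![K_m]\!](\cdots[\![K_1]\!](u)\cdots)\big)_0 .$$

For closed $N$, the term $K_m[\cdots K_1[N]\cdots]$ reaches $(N,\pi)$ by $m$ pushes. So Theorem 1 gives $\Pr(N,\pi)=\varphi([\![N]\!])$. The map $\varphi$ is linear and sends the unit ball into $[0,1]$, so $0\le\varphi(u)\le\|u\|$. Thus

$$|\varphi(u)-\varphi(v)|=|\varphi(u-u\wedge v)-\varphi(v-u\wedge v)|\le d_{[\![\sigma]\!]}(u,v).$$

Take $u=[\![M]\!]$ and $v=[\![M']\!]$, and then the supremum over $\pi$. ∎
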